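# Restarting First-Order Methods with Constant Overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** The restart scheme of Renegar and Grimmer adapts to the unknown growth of a convex function. It does a factor $\log(1/\epsilon)$ more work than the ideal scheme that knows the optimal value. Wu and Grimmer reduced this factor to $\log\log(1/\epsilon)$ for sublinear rates and asked whether that is optimal. We remove the factor. Our scheme runs one copy of the given method at a time and does at most 20 times the ideal bound in total work, for every growth function. We also give one algorithm that needs no target accuracy and no problem constants. It attains the ideal bound, up to an absolute constant and an additive initialization term, for every Hölder smoothness class and every growth function. In particular, it minimizes sharp Lipschitz functions with $O((M/\mu)^2\log(1/\epsilon))$ oracle calls.

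## 1. Introduction

### 1.1 Setting

We minimize a closed convex function $f$, finite on a closed convex subset $Q$ of a Euclidean space. The set $X^*$ of minimizers is nonempty, and the optimal value $f^*$ is unknown. Given $x_0\in Q$, write
$$g(x)=f(x)-f^*,\qquad \Delta=g(x_0),\qquad D(s)=\sup\{\operatorname{dist}(x,X^*):x\in Q,\ g(x)\le s\}.$$
We call $g(x)$ the *gap*, and assume $D(\Delta)<\infty$. The goal is a point of gap at most $\epsilon\in(0,\Delta)$. Put $N=1+\lfloor\log_2(\Delta/\epsilon)\rfloor$.

*Hölder growth* means $g(x)\ge\mu\operatorname{dist}(x,X^*)^d$ whenever $g(x)\le\Delta$. It gives $D(s)\le(s/\mu)^{1/d}$ for $s\le\Delta$. The case $d=1$ is called *sharp*.

A method $\mathtt{fom}(t)$ takes a parameter $t>0$ and a starting point. Each *step* produces a feasible iterate and its objective value. *Work* is the total number of steps over all runs. Renegar and Grimmer [1] assume:

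> **(A)** If $\operatorname{dist}(x,X^*)\le\delta$, then $\mathtt{fom}(t)$ started at $x$ reaches gap at most $t$ within $K(\delta,t)$ steps.

We take $K$ to be integer-valued. When $f^*$ is known, one can restart each time the gap halves; this is the "Polyak restart scheme" of [1]. Our benchmark is
$$P(\epsilon)=\sum_{n=0}^{N-1}K\big(D(2^n\epsilon),\,2^{n-1}\epsilon\big).\tag{1}$$
Term by term, this is at most the bound for that scheme in [1, Theorem 3.1]. The *overhead* of a scheme is its work divided by such an ideal bound.

### 1.2 Previous results

Restarts with known constants go back to Nemirovski and Nesterov [4]. With unknown constants and unknown $f^*$, the best results I know are the following.

* **Renegar and Grimmer** [1, Theorem 5.1] obtain a bound of the form (1) on *parallel time*. They run about $\log_2(1/\epsilon)$ copies of the method, so their overhead is logarithmic. For sharp $M$-Lipschitz functions their work is $O((M/\mu)^2\log^2(1/\epsilon))$. Grid searches over the growth constants [5, 6] also incur logarithmic factors.
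* **Wu and Grimmer** [2] replace (A) by a guarantee on the time needed to *decrease* $f$ by $t$. Given $\epsilon$ and a lower bound on $d$, they obtain overhead $O(\log\log(\Delta/\epsilon))$ when the restarted rate is sublinear. They suggest that this may be optimal and leave the question open.
* **Jiang, Tang and Zhang** [3] give specific bundle-level methods, rather than a scheme for restarting a given method. These are *anytime*, meaning that they do not need $\epsilon$. They attain the best known rates under unknown Hölder smoothness and Hölder growth of order $d\ge2$. Some of their constants depend on the exponents.

For smooth functions with quadratic growth, constant overhead was known earlier; see for example [7].

### 1.3 New results

For $0<2t\le\Delta$, let $k(t)$ be the least integer with the following property: from every $x\in Q$ with $2t\le g(x)\le\Delta$, the method $\mathtt{fom}(t)$ finds $y$ with $f(y)\le f(x)-t$ within $k(t)$ steps. We assume $k(t)$ is finite.

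Standard methods satisfy the following variant of (A), in which the comparison point need not be a minimizer.

> **(R)** If $x,w\in Q$, $\|x-w\|\le\delta$ and $f(w)\le f(x)-2t$, then $\mathtt{fom}(t)$ started at $x$ finds $y$ with $f(y)\le f(x)-t$ within $K(\delta,t)$ steps.

Section 2 verifies (R) for the subgradient, accelerated and smoothing methods of [1]. Up to rounding, the functions $K$ are no larger than those in [1].

**Theorem 1 (constant overhead).** *The ladder scheme of Section 3 takes only $x_0$, $\epsilon$ and $\mathtt{fom}$ as input, and runs one copy of $\mathtt{fom}$ at a time. It reaches gap at most $\epsilon$ with work at most*
$$20\sum_{n=0}^{N-1}k(2^{n-1}\epsilon).$$
*Under (R), this is at most $20P(\epsilon)$.*

So the parallel-time bound of [1] becomes a bound on total work. Under the decrement, growth and monotonicity assumptions of [2], we have $k(t)\le K_{\mathtt{dec}}(t,2t,G^{-1}(2t))$ in their notation. Theorem 1 therefore removes their $\log\log$ factor in their own model and answers their question negatively. It also covers linear rates and needs no information about $d$.

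The next two results do not take $\epsilon$ as input. They start from an arbitrary scale $t_0>0$, such as $t_0=1$. Put $\Lambda=|\log_2(\Delta/t_0)|$. **From here on, $O(\cdot)$ hides only absolute constants.** When $K(\delta,t)=\lceil A\delta^p/t^q\rceil$ with $A,p,q>0$, write
$$\gamma=p-q,\qquad \kappa(s)=\frac{A\,D(s)^p}{(s/2)^q},\qquad\text{so that}\qquad P(\epsilon)=\sum_{n=0}^{N-1}\lceil\kappa(2^n\epsilon)\rceil.\tag{2}$$

**Theorem 2 (anytime restarts).** *Suppose (R) holds with such a $K$ and $0<\gamma\le1$. For every $\epsilon\in(0,\Delta)$, the anytime ladder scheme reaches gap at most $\epsilon$ with work $O(P(\epsilon)+\kappa(\epsilon)/\gamma+\Lambda)$. It does not use $A$, $p$ or $q$.*

The accelerated gradient method has $\gamma=1/2$. Nonsmooth problems have $\gamma=0$ and require a further idea. Suppose an oracle returns $f(v)$ and a subgradient $f'(v)$, and that for some $\nu\in[0,1]$ and $H>0$,
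$$0\le f(y)-f(v)-\langle f'(v),y-v\rangle\le H\|y-v\|^{1+\nu}\qquad(y,v\in Q).\tag{3}$$
If subgradients have norm at most $M$, then (3) holds with $\nu=0$ and $H=2M$.

**Theorem 3 (one algorithm for every smoothness class and growth function).** *There is a deterministic algorithm, with inputs $x_0$ and $t_0$ only, that has the following property. For every $(\nu,H)$ satisfying (3) and every $\epsilon\in(0,\Delta)$, it reaches gap at most $\epsilon$ within*
$$O\left(\Lambda+\sum_{n=0}^{N-1}\left\lceil\left(\frac{H\,D(2^n\epsilon)^{1+\nu}}{2^n\epsilon}\right)^{\frac2{1+3\nu}}\right\rceil\right)$$
*oracle calls.*

**Corollary 4.** *Assume also Hölder growth with $d\ge1+\nu$, and put $\omega=\frac{2(d-1-\nu)}{d(1+3\nu)}$. With $1/0=\infty$, the bound of Theorem 3 is*
$$O\left(\Big(\frac{H}{\mu^{(1+\nu)/d}}\Big)^{\frac2{1+3\nu}}\epsilon^{-\omega}\min\{N,1/\omega\}+N+\Lambda\right).$$

*Proof.* Substitute $D(s)\le(s/\mu)^{1/d}$. Since $0\le\omega\le2$, we have $\sum_{n<N}2^{-n\omega}=O(\min\{N,1/\omega\})$. ∎

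The leading term is the classical rate for known constants [4, 5]. Compared with the growth results of [3], Theorem 3 adds the range $1+\nu\le d<2$ and all non-power growth functions, and its constant is uniform in $\nu$ and $d$. For sharp Lipschitz functions it gives $O((M/\mu)^2N+\Lambda)$. If $\epsilon$ is supplied, Theorem 1 gives $80(M/\mu)^2N$ with the plain subgradient method.

Finally, Proposition 10 shows that some hypothesis beyond (A) is necessary: under (A) alone, logarithmic overhead cannot be avoided.

As in [1, 2], all bounds concern the first time the accuracy is reached; they are not stopping certificates. The algorithm of Theorem 3, like other level methods, projects onto $Q$ intersected with a halfspace. Its constant is large, and I have not optimized it.

## 2. Preliminaries

**Lemma 5.** *Let $x\in Q$ and $0<s\le g(x)$. Then*
$$\operatorname{dist}(x,X^*)/g(x)\le D(s)/s.$$
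*If also $0<2t\le g(x)$, there is $w\in Q$ with $f(w)\le f(x)-2t$ and $\|w-x\|\le2tD(s)/s$.*

*Proof.* Let $x^*$ be the minimizer nearest to $x$. The point $x^*+\frac{s}{g(x)}(x-x^*)$ has gap at most $s$ by convexity. Its distance to $X^*$ is $\frac{s}{g(x)}\|x-x^*\|$. This proves the first claim. For the second, take $w=x+\frac{2t}{g(x)}(x^*-x)$. ∎

Taking $s=2t$ shows that (R) implies
$$k(t)\le K(D(2t),t).\tag{4}$$
The lemma also shows that $D(s)/s$ is positive and nonincreasing. In the setting of (2), this gives
$$\kappa(s')\le(s'/s)^\gamma\,\kappa(s)\qquad(0<s\le s'\le\Delta).\tag{5}$$

We now check (R) for the three methods in [1, §2]. Let $x$, $w$, $\delta$ and $t$ be as in (R).

* **Subgradient method**, with step size $t/\|f'(x_i)\|^2$ and $\|f'\|\le M$. While $f(x_i)>f(x)-t\ge f(w)+t$, the usual expansion gives $\|x_{i+1}-w\|^2<\|x_i-w\|^2-t^2/M^2$. So at most $(M\delta/t)^2$ steps are needed.
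* **Accelerated method (FISTA)** for $L$-smooth $f$. The estimate $f(x_i)-f(w)\le2L\|x-w\|^2/(i+1)^2$ holds for every $w\in Q$ and $i\ge1$; see [1, Appendix B], which credits this viewpoint to Tseng. So $K=\lceil\delta\sqrt{2L/t}\,\rceil$ works.
* **Smoothing.** Here FISTA is applied to a $(3\alpha\beta/t)$-smooth function lying between $f$ and $f+t/3$. The same estimate gives $f(x_i)-f(w)\le t/3+6\alpha\beta\delta^2/(t(i+1)^2)$. So $K=\lceil3\delta\sqrt{\alpha\beta}/t\rceil$ works.

## 3. The ladder scheme

As in [1], we use decrease targets $t_n=2^nt_0$ and call $n\in\mathbb Z$ a *rung*. Instead of running all rungs in parallel, we walk along them. An account $W_n$ records the work spent moving between rungs $n-1$ and $n$. It also sets the budget at rung $n$.

> **Ladder scheme.** Start with $x=x_0$ and $n=0$. Repeat the following *trial*.
>
> Run $\mathtt{fom}(t_n)$ from $x$ until it finds $y$ with $f(y)\le f(x)-t_n$, but for at most $\lfloor W_n/5\rfloor$ steps. Let $\tau$ be the number of steps used.
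>
> * On success, set $x\leftarrow y$, add $\tau$ to $W_{n+1}$, and move to rung $n+1$.
> * On failure, add $\tau$ to $W_n$ and move to rung $n-1$.
>
> *Version with a target accuracy.* Take $t_0=\epsilon/2$ and start all accounts at $0$. Trials at rung $0$ have no step limit.
>
> *Anytime version.* Take any $t_0>0$ and start all accounts at $5$.

A trial with budget zero fails at once. The gap never increases, and the total work equals the total increase of the accounts.

Call a trial at rung $n$ *safe* if it starts with $g(x)\ge2t_n$. The analysis rests on two facts. A safe failure shows that the account is still small. After an unsafe failure, too little gap remains for the walk to climb back to that rung more than three times.

**Lemma 6.** *Consider a finite initial sequence of trials, and integers $k_n\ge0$ for $n\in\mathbb Z$. Suppose that:*

1. *in each safe trial at rung $n$, the method would succeed within $k_n$ steps if allowed to continue;*
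2. *each trial with no step limit is safe;*
3. *initially $W_n\le6k_n$ for all $n$.*

*Then at the end of the sequence, for every $n$,*
$$W_n\le12.5\,k_n+6.97\,k_{n-1}+0.53\,k_{n-2}.$$

*Proof.* Fix $n$ and put $a=6/5$. Two kinds of event change $W_n$: a success at rung $n-1$, written $\uparrow$, and a failure at rung $n$, written $\downarrow$. They alternate, because they cross the same edge in opposite directions. Each $\downarrow$ multiplies $W_n$ by at most $a$. Each $\uparrow$ lowers the gap by at least $t_{n-1}$, and a safe $\uparrow$ adds at most $k_{n-1}$ to $W_n$.

A safe $\downarrow$ requires $\lfloor W_n/5\rfloor<k_n$. So $W_n<5k_n$ before it and $W_n<6k_n$ after it.

At any moment, define the *tail* to be the sequence of events since the last safe $\downarrow$, or since the beginning if there has been none. When the tail starts, $W_n\le6k_n$. At most one $\uparrow$ precedes the first $\downarrow$ of the tail. That $\downarrow$ is unsafe, so from then on the gap is less than $2t_n=4t_{n-1}$.

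*Step 1: every successful trial at rung $n$ uses at most $1.44k_n+0.44k_{n-1}$ steps.*

This is clear for a trial with no step limit. Otherwise, consider the start of the trial. Since the trial succeeds, the gap is at least $t_n=2t_{n-1}$. Hence all earlier events $\uparrow$ were safe, and at most one $\uparrow$ follows the first $\downarrow$ of the tail. The walk is at rung $n$, so the tail does not end with $\downarrow$. The tail is therefore a possibly empty suffix of $\uparrow\downarrow\uparrow$, and
$$W_n\le a(6k_n+k_{n-1})+k_{n-1}=7.2k_n+2.2k_{n-1}.$$
The trial uses at most $W_n/5$ steps. This proves Step 1, for every $n$.

*Step 2: the final value of $W_n$.*

At most three events $\uparrow$ follow the first $\downarrow$ of the tail. So the tail contains at most four events of each kind. The $i$-th $\uparrow$ from the end is followed by at most $i$ events $\downarrow$.

An unsafe $\uparrow$ leaves gap less than $t_{n-1}$, so only the last $\uparrow$ can be unsafe. Bound the cost of the last $\uparrow$ by Step 1 at rung $n-1$. This gives
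$$\begin{aligned}W_n&\le6a^4k_n+(a^4+a^3+a^2)k_{n-1}+a(1.44k_{n-1}+0.44k_{n-2})\\&=12.4416\,k_n+6.9696\,k_{n-1}+0.528\,k_{n-2}.\qquad∎\end{aligned}$$

**Proof of Theorem 1.** Consider the trials that start with gap greater than $\epsilon=2t_0$. Those at rung $0$ are safe and have no step limit, so they succeed. The walk thus stays on rungs $n\ge0$, and there are no more failures than successes. There are at most $\Delta/t_0$ successes. So the sequence is finite, and it ends with gap at most $\epsilon$.

Put $k_n=k(t_n)$ for $0\le n<N$, and $k_n=0$ otherwise. No trial at a rung $n\ge N$ is safe, since there $2t_n>\Delta$. Hence Lemma 6 applies. Its coefficients sum to $20$, so the work is $\sum_nW_n\le20\sum_nk_n$. The last assertion of the theorem follows from (4). ∎

**Proof of Theorem 2.** Consider any finite initial sequence of trials that start with gap greater than $\epsilon$. Put
$$k_n=\begin{cases}1,&2t_n>\Delta,\\ \lceil\kappa(2t_n)\rceil,&\epsilon\le2t_n\le\Delta,\\ \lceil(2t_n/\epsilon)^\gamma\kappa(\epsilon)\rceil,&2t_n<\epsilon.\end{cases}$$
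Hypothesis 1 of Lemma 6 is vacuous in the first case and follows from (4) in the second. In the third it follows from (R) and Lemma 5 with $s=\epsilon$. Hypothesis 2 is vacuous. Hypothesis 3 holds because every $k_n\ge1$.

Let $m$ be the largest integer with $2t_m<\epsilon$ and $k_m=1$. It exists because $\gamma>0$. Trials at rungs $n\le m$ are safe and have budget at least $1=k_n$, so they succeed. Let $h$ be the least integer with $t_h>\Delta$. Trials at rungs $n\ge h$ fail. The walk therefore stays between $\min(m,0)$ and $\max(h,0)$, and Lemma 6 bounds the work by
$$20\sum_{n=\min(m,0)-2}^{\max(h,0)}k_n.$$
We split this sum into three parts.

* The rungs with $\epsilon\le2t_n\le\Delta$ contribute at most $2P(\epsilon)$. To see this, round $2t_n$ down to a number $2^i\epsilon$ and use (5).
* The rungs with $n>m$ and $2t_n<\epsilon$ have $k_n\ge2$, hence $k_n\le2(2t_n/\epsilon)^\gamma\kappa(\epsilon)$. They contribute at most $2\kappa(\epsilon)/(1-2^{-\gamma})\le4\kappa(\epsilon)/\gamma$.
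* The remaining rungs have $k_n=1$. There are at most $2\Lambda+5$ of them, since $m\le\Lambda$ and $-h\le\Lambda$.

Each trial uses at least one step. So only finitely many trials start with gap greater than $\epsilon$, and the bound follows since $P(\epsilon)\ge1$. ∎

## 4. Proof of Theorem 3

Assume (3), and use the notation (2) with
$$q=\frac2{1+3\nu},\qquad p=(1+\nu)q,\qquad A=(4H)^q.$$
Then $\gamma=\nu q\in[0,\frac12]$, $p/2=1-\gamma$, and $\kappa(s)=(8HD(s)^{1+\nu}/s)^q$. Since $q\le2$, it suffices to achieve $O(P(\epsilon)+\Lambda)$ oracle calls.

We first give a method satisfying (R) without using $\nu$ or $H$. We then build a second scheme for the last $1/\gamma$ dyadic scales above $\epsilon$, which removes the term $\kappa(\epsilon)/\gamma$ in Theorem 2. When $\gamma=0$, the second scheme handles all scales.

### 4.1 A level method

The following is an accelerated level method of the type studied in [8, 9]. It takes a *base* $x\in Q$, a *target* $t>0$ and a *start* $z_0\in Q$. Put $\ell=f(x)-2t$ and $y_0=z_0$. Step $i\ge1$ sets $\theta_i=2/(i+1)$ and
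$$\begin{aligned}v_i&=(1-\theta_i)y_{i-1}+\theta_iz_{i-1},\\ z_i&=\text{the projection of }z_{i-1}\text{ onto }\{z\in Q:f(v_i)+\langle f'(v_i),z-v_i\rangle\le\ell\},\\ y_i&=(1-\theta_i)y_{i-1}+\theta_iz_i.\end{aligned}$$
If the set is empty, take $z_i=z_{i-1}$. A step uses two oracle calls. It is *successful* if $f(y_i)\le f(x)-t$.

**Lemma 7.** *Let $w\in Q$ satisfy $f(w)\le\ell$. Then $\|z_i-w\|$ is nonincreasing in $i$. If step $k$ is unsuccessful, then $k<AR^p/t^q$, where $R^2=\|z_0-w\|^2-\|z_k-w\|^2$.*

*Proof.* Put $r_i=\|z_i-z_{i-1}\|$. Every set onto which we project contains $w$, so $\|z_i-w\|^2\le\|z_{i-1}-w\|^2-r_i^2$. In particular $\sum_{i\le k}r_i^2\le R^2$.

The linearization of $f$ at $v_i$ is at most $f(y_{i-1})$ at $y_{i-1}$, and at most $\ell$ at $z_i$. Since $\|y_i-v_i\|=\theta_ir_i$, inequality (3) gives
$$f(y_i)-\ell\le(1-\theta_i)(f(y_{i-1})-\ell)+H(\theta_ir_i)^{1+\nu}.$$
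Multiply by $i(i+1)$ and sum over $i\le k$. We have $i(i+1)(1-\theta_i)=(i-1)i$ and $i(i+1)\theta_i^{1+\nu}\le4k^{1-\nu}$. With Hölder's inequality this yields
$$k(k+1)(f(y_k)-\ell)\le4Hk^{1-\nu}\sum_{i\le k}r_i^{1+\nu}\le4Hk^{3(1-\nu)/2}R^{1+\nu}.$$
If step $k$ is unsuccessful, then $f(y_k)-\ell>t$. Hence $k^{(1+3\nu)/2}<4HR^{1+\nu}/t$. ∎

In particular, with $z_0=x$ the method satisfies (R) with $K=\lceil A\delta^p/t^q\rceil$.

### 4.2 Probes

A probe tries increasing targets at one base point, and all targets share one budget. It exploits the fact that distance per unit of decrease is monotone in the decrease. Jiang, Tang and Zhang [3] use this monotonicity for affine minorants, which they also reuse as warm starts. Here we exploit it by dilating the iterate.

> **Probe with budget $b\ge1$, from the state $(x,t)$.** Set $\sigma=t$ and $x^+=x$. Run the level method with base $x$, target $\sigma$ and start $x$.
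>
> Whenever a step $i$ is successful, set $x^+=y_i$ and double $\sigma$. Then restart the level method with the *same base* $x$, the new target $\sigma$, and the start $\Pi_Q(2z_i-x)$. Here $\Pi_Q$ is projection onto $Q$.
>
> Stop after $b$ unsuccessful steps in total. The new state is $(x^+,\sigma/2)$.

A success requires $\sigma\le g(x)$, so the probe terminates. From now on, $\sigma$ denotes the probe's final target.

**Lemma 8.** *If $2\sigma\le g(x)\le\Delta$, then $b<2\kappa(g(x))$.*

*Proof.* Write $g=g(x)$, and let $x^*$ be the minimizer nearest to $x$. Let stage $j$ of the probe have target $\sigma_j=2^jt\le\sigma$ and $b_j$ unsuccessful steps. The point $w_j=x+(2\sigma_j/g)(x^*-x)$ lies in $Q$ and satisfies $f(w_j)\le f(x)-2\sigma_j$.

Track the potential $\|z-w_j\|^2/\sigma_j^2$, where $z$ is the current point of the sequence $z_i$ and $j$ is the current stage. It starts at a value of at most $(2D(g)/g)^2$. It does not increase between stages, because $w_{j+1}=2w_j-x$ implies
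$$\|\Pi_Q(2z-x)-w_{j+1}\|\le2\|z-w_j\|.$$
Let $\rho_j^2\ge0$ be its decrease during stage $j$. Then $\sum_j\rho_j^2\le(2D(g)/g)^2$.

Lemma 7 gives $b_j\le A(\sigma_j\rho_j)^p/\sigma_j^q=A\sigma_j^\gamma(\rho_j^2)^{1-\gamma}$, with strict inequality if $b_j\ge1$. By Hölder's inequality and $\sum_j\sigma_j\le2\sigma\le g$,
$$b<A\,g^\gamma\,(2D(g)/g)^p=2^\gamma\kappa(g).\qquad∎$$

### 4.3 The audit scheme

Think of a probe as claiming that $f^*>f(x)-2\sigma$. By Lemma 8, the claim is true if the budget was large enough. Call the probe *refuted* once the current point has value at most $f(x)-2\sigma$. The algorithm can observe this event.

Raising a budget after a refutation is a standard device. It does not suffice here, because cheap probes may stall at a nonoptimal value and never be refuted. We therefore add occasional expensive probes. Their schedule is a squared ruler sequence, in the spirit of the universal restart sequence of Luby, Sinclair and Zuckerman [10].

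Let $\pi(i)$ be the largest power of two dividing $i$. At any time, let $B$ be twice the largest budget of a refuted probe, or $1$ if no probe has been refuted.

> **Audit scheme from $x'$.** Start in the state $(x',t_0)$ with clock $C=0$. Repeat:
>
> 1. Make a *main* probe with budget $B$, and add that budget to $C$.
> 2. For each integer $i\ge1$ with $i^2\le C$ that has not yet been used, in increasing order, make an *audit* probe with budget $\pi(i)^2$.
>
> Both kinds of probe update the state, and both can be refuted.

**Lemma 9.** *Suppose $\epsilon<g(x')\le\Delta$ and $(g(x')/\epsilon)^\gamma\le2$. Then the audit scheme reaches gap at most $\epsilon$ within $O(P(\epsilon)+\Lambda)$ steps.*

*Proof.* Consider any finite initial sequence of probes that all start with gap greater than $\epsilon$. Let $T$ be the total budget of its main probes. For a given probe, $g$ and $t$ denote the values at its start. Lemma 8, inequality (5) and the hypothesis give
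$$2\sigma\le g\ \text{ and }\ \epsilon\le s\le g\quad\Longrightarrow\quad b<4\kappa(s).\tag{6}$$
Every refuted probe satisfies $2\sigma\le g$.

*Step 1: it suffices to bound $T$.* The audits have total budget at most
$$\sum_{i\le\sqrt T}\pi(i)^2\le\sum_{j\ge0:\,2^j\le\sqrt T}4^j\,\frac{\sqrt T}{2^j}\le2T.$$
So there are at most $3T$ unsuccessful steps and at most $3T$ probes. The target doubles at each successful step and halves at the end of each probe. Between probes it is at most $\max(t_0,\Delta)$. Hence there are at most $3T+\Lambda$ successful steps, and at most $6T+\Lambda$ steps in all.

*Step 2: epochs.* Put $u=g+t/2$. Every probe lowers $u$ by at least $\sigma/4$:

* If it has no successful step, then $\sigma=t$ and $t$ is halved.
* Otherwise the gap falls by at least $\sigma/2$, and the new value of $t/2$ is $\sigma/4$.

An *epoch* with index $j\ge0$ consists of the probes that start with $u\in(2^j\epsilon,2^{j+1}\epsilon]$. Number the nonempty epochs $e=1,\dots,E$ in time order.

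Call a probe *weak* if $\sigma\le u/16$, and *strong* otherwise. A strong probe lowers $u$ by more than $2^j\epsilon/64$. So each epoch contains at most $64$ strong probes.

A weak probe has $t\le\sigma\le u/16$, so $g\ge31u/32\ge2\sigma$. If it lies in epoch $e$ and epoch $e+2$ exists, then the gap is below $u/2$ when epoch $e+2$ begins. By then the objective has fallen by at least $15u/32\ge2\sigma$, so the probe has been refuted.

Let $B_e$ be the value of $B$ at the start of the last probe of epoch $e$. Put $B_0=1$ and $B_{E+1}=B_{E+2}=\bar B:=8\lceil\kappa(\epsilon)\rceil$. By (6), the sequence $B_0,\dots,B_{E+2}$ is nondecreasing. The previous paragraph, together with (6) for the last two epochs, shows that
$$\text{every weak probe in epoch }e\text{ has budget at most }B_{e+2}/2.\tag{7}$$

*Step 3: $\sum_{e=1}^EB_e\le16P(\epsilon)+\Lambda$.* Let epoch $e$ have index $j$, and put $s_j=2^{\max(j-1,0)}\epsilon$. Consider a refuted probe that precedes the last probe of this epoch. It has $u>2^j\epsilon$ and $t\le\sigma\le g/2$. Hence $g>\max(u/2,\epsilon)\ge s_j$.

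By (6), $B_e\le8\lceil\kappa(s_j)\rceil$ if $s_j\le\Delta$. These epochs contribute at most $16P(\epsilon)$. If $s_j>\Delta$, no such probe exists, so $B_e=1$. In that case $2\Delta<2^j\epsilon<\Delta+t_0/2$, which forces $2\Delta<2^j\epsilon<t_0$. This holds for at most $\Lambda$ indices $j$.

*Step 4: bad epochs.* Let $T_e$ be the total budget of the main probes in epoch $e$. Call the epoch *bad* if it contains a weak main probe. If it is not bad, then $T_e\le64B_e$.

A main probe in epoch $e$ has budget at least $B_{e-1}$. So (7) gives $B_{e+2}\ge2B_{e-1}$ for bad $e$. Among the bad epochs in one residue class modulo $3$, the numbers $B_{e+2}$ therefore at least double from one to the next. It follows that
$$\sum_{e\text{ bad}}\sqrt{B_{e+2}}\le\frac{3\sqrt{\bar B}}{1-2^{-1/2}}\le11\sqrt{\bar B}.\tag{8}$$

*Step 5: audits limit the length of a bad epoch.* Choose a power of two $r$ with $\sqrt{B_{e+2}}\le r<2\sqrt{B_{e+2}}$. By (7), every audit in epoch $e$ whose number $i$ is divisible by $r$ is strong. The audits in an epoch have consecutive numbers, so there are fewer than $65r<130\sqrt{B_{e+2}}$ of them.

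Let $C_1$ and $C_2$ be the clock values just before the first and last main probes of the epoch. Every audit with $C_1<i^2\le C_2$ lies between those two probes, and so belongs to the epoch. Hence $\sqrt{C_2}-\sqrt{C_1}\le131\sqrt{B_{e+2}}$. Since $C_1\le C_2\le T$,
$$T_e\le B_e+C_2-C_1\le B_e+262\sqrt{T\,B_{e+2}}.$$

*Conclusion.* Sum over all epochs, using Step 3 and (8):
$$T\le64\big(16P(\epsilon)+\Lambda\big)+2882\sqrt{T\bar B}.$$
Since $\bar B\le8P(\epsilon)$, we get $T=O(P(\epsilon)+\Lambda)$. This holds for every finite initial sequence of the kind considered. So only finitely many probes start with gap greater than $\epsilon$, and Step 1 completes the proof. ∎

### 4.4 The algorithm

> For $S=1,2,4,\dots$: run the anytime ladder scheme with the level method from $x_0$ for $S$ steps. Then run the audit scheme for $S$ steps from the ladder's current point $x'$. Keep the best point seen.

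Neither part uses $\nu$, $H$, $D$ or $\epsilon$, and $g(x')\le\Delta$ always holds. We claim that $(g(x')/\epsilon)^\gamma\le2$ once $S$ exceeds a suitable absolute multiple of $P(\epsilon)+\Lambda$.

There is nothing to prove if $\gamma=0$. Otherwise put $J=\lfloor1/\gamma\rfloor$ and $\epsilon'=2^J\epsilon$. It suffices to show $g(x')\le\epsilon'$, and this is automatic if $\epsilon'\ge\Delta$. If $\epsilon'<\Delta$, then $P(\epsilon')\le P(\epsilon)$, and (5) gives
$$P(\epsilon)\ge\sum_{n=0}^J\kappa(2^n\epsilon)\ge\frac{J+1}2\,\kappa(\epsilon')\ge\frac{\kappa(\epsilon')}{2\gamma}.$$
By Theorem 2, the ladder reaches gap at most $\epsilon'$ within $O(P(\epsilon)+\Lambda)$ steps. This proves the claim.

Now either $g(x')\le\epsilon$ already, or Lemma 9 applies. So some round with $S=O(P(\epsilon)+\Lambda)$ reaches gap at most $\epsilon$. All rounds up to that one take fewer than $4S$ steps together, and each step uses two oracle calls. This proves Theorem 3. ∎

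## 5. Assumption (A) alone is not enough

By a *restart scheme* we mean here a deterministic procedure that starts copies of $\mathtt{fom}$ at previously seen points, with any parameters, and advances them in any order. It observes only the iterates and their objective values.

**Proposition 10.** *Let $\epsilon=1$ and $K(\delta,t)=\lceil\delta^2/t\rceil$. For every restart scheme and every integer $n\ge1$, there are a problem with $\log_2(\Delta/\epsilon)\le n$ and a method satisfying (A) on which the scheme needs work at least $\frac n{12}P(\epsilon)$.*

*Proof.* For $m=1,\dots,n$, put $R_m=\sqrt{n2^m}$ and
$$f_m(x)=2^m\big(|x-R_m|/R_m-1\big),\qquad Q=\mathbb R,\qquad x_0=0.$$
Then $\Delta=2^m$ and $D(s)=R_ms/2^m$, so
$$P(1)=\sum_{i=0}^m\lceil2n\,2^{i-m}\rceil\le6n.$$

Define $\mathtt{fom}(t)$ on $f_m$, started at $x$, as follows. If $g(x)\le t$, it stays at $x$ forever. Otherwise it stays at $x$ until step $K(|x-R_m|,t)$, when it jumps to $R_m$. This method satisfies (A).

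Until the first jump, the scheme sees only the point $0$ and the value $0$. Its actions up to then do not depend on $m$. Suppose it solves all $n$ instances with work at most $T$. Consider the first $T$ steps it takes when no jump ever occurs.

A copy with parameter $t$ that receives $L$ of these steps would jump on instance $m$ only if $t<2^m\le tL/n$. No $m$ satisfies this if $L\le n$. Otherwise at most $\lceil\log_2(L/n)\rceil\le2L/n$ values do. Every instance requires a jump, so summing over the copies gives $n\le2T/n$. Some instance therefore needs work at least $n^2/2\ge\frac n{12}P(1)$. ∎

The method in this proof is artificial. The proposition shows that the logarithmic overhead in [1] is forced by the abstract assumption (A), which says nothing about partial progress. Theorem 1 shows that it disappears for methods satisfying (R).
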